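\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amssymb, amsthm, stmaryrd, enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\tY}{\tilde{Y}}
\newcommand{\tK}{\tilde{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\nn}[1]{\llbracket #1 \rrbracket}
\renewcommand{\epsilon}{\varepsilon}

\title[An elementary approach to c{\`a}dl{\`a}g reflected RDEs]{An elementary approach to c{\`a}dl{\`a}g\\ reflected rough differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  Allan, Liu and Pr{\"o}mel showed that a differential equation driven by a c{\`a}dl{\`a}g $p$-rough path, $p \in [2,3)$, and reflected at a time-dependent lower barrier has a solution, which is unique in one dimension. We give short proofs of both statements. Existence follows from one global estimate for an explicit scheme and the Arzel{\`a}--Ascoli theorem. Uniqueness follows by considering a single interval on which one solution lies above the other. The barrier may be any c{\`a}dl{\`a}g path, and for existence the vector field need only be of class $C^2_b$.
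\end{abstract}

\maketitle

\section{Introduction}

The study of stochastic differential equations with reflection began with Skorokhod~\cite{Skorokhod}. Lyons' theory of rough paths~\cite{Lyons} makes it possible to pose such equations for one driving signal at a time. For continuous rough paths, solutions were constructed by Aida~\cite{Aida}. Uniqueness in one dimension is due to Deya, Gubinelli, Hofmanov{\'a} and Tindel~\cite{DGHT} for a constant barrier, and to Richard, Tanr{\'e} and Torres~\cite{RTT} for a moving one. Gassiat~\cite{Gassiat} showed that uniqueness can fail in two dimensions.

Jumps were admitted by Allan, Liu and Pr{\"o}mel~\cite{ALP}, who considered the reflected rough differential equation (reflected RDE)
\begin{equation*}
  \mathrm{d} Y_t = f(Y_t) \dd \bX_t + \mathrm{d} K_t, \qquad Y_t \geq L_t, \qquad t \in [0,T].
\end{equation*}
Here $\bX$ is a c{\`a}dl{\`a}g $p$-rough path with $p \in [2,3)$, the barrier $L$ is a c{\`a}dl{\`a}g path in $\R^n$, and $K^i$ increases only when $Y^i = L^i$. For $f \in C^3_b$ and $L$ of finite $p$-variation, they proved existence for every $n$ \cite[Theorem~3.5]{ALP} and uniqueness for $n = 1$ \cite[Theorem~4.1]{ALP}. The purpose of this note is to give simpler proofs of these two theorems. From rough path theory we take only the construction of the rough integral, with its basic estimate and the formula for its jumps. We use no result on rough differential equations, with or without reflection.

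In the first part we prove existence. The proof in \cite{ALP} applies Schauder's theorem on a compact set of controlled paths. It uses interpolation between variation norms and the Lipschitz continuity of the Skorokhod map in $p$-variation, a theorem of Falkowski and S{\l}omi{\'n}ski~\cite{FS}, and then pastes local solutions together across the large jumps. We need none of these steps. We run Davie's scheme~\cite{Davie}, projecting onto the constraint after each step as in Moreau's catching-up algorithm~\cite{Moreau}, and estimate it by the induction of \cite[Section~3]{Davie}. For continuous signals, Davie's method was already applied to reflected equations in \cite{Aida}, through an implicit scheme, and another proof by a priori bounds and compactness is given in \cite{DGHT}. What makes our proof short is an induction hypothesis which is \emph{sublinear} in the reflector term. It closes on the whole of $[0,T]$, whatever the size of the jumps, and gives $|K_T| \leq C(1 + |K_T|)^{2/3}$. The barrier enters this bound only through its supremum norm.

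In the second part we prove uniqueness. We keep two observations from \cite{ALP}: small jumps cannot reverse the order of two solutions, and the usual contraction estimate closes when the difference $K - \tK$ of their reflector terms is monotone. In \cite{ALP} the monotone case again relies on \cite{FS}, and a separate argument with sequences of hitting and crossing times excludes the oscillating case. We instead start from a last crossing time, as in the classical proof of Skorokhod's lemma (see \cite[Lemma~3.6.14]{KS}). From then on one reflector term is constant, and the order of the solutions itself bounds the other. This removes both the case distinction and the appeal to \cite{FS}.

\medskip

\noindent\textbf{Organization of the paper:} Section~\ref{sec:existence} recalls the setting and contains the proof of existence. Uniqueness is proved in Section~\ref{sec:uniqueness}.

\subsection{Basic notation}

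We equip $\R^n$ with the norm $|x| = \sum_i |x^i|$. Inequalities, maxima $\vee$, minima $\wedge$, suprema and positive parts $[\,\cdot\,]^+$ of vectors are taken componentwise. For a path $Y$ we write $Y_{s,t} := Y_t - Y_s$ and $\Delta Y_t := Y_t - Y_{t-}$, and $\|Y\|_\infty$ is its supremum norm. We identify a partition $\cP$ both with its set of points and with its set of intervals. For a two-parameter function $\Xi$ and $r \geq 1$ we set
\begin{equation*}
  \|\Xi\|_{r,[s,t]} := \bigg(\sup_{\cP} \sum_{[u,v] \in \cP} |\Xi_{u,v}|^r\bigg)^{1/r},
\end{equation*}
where $\cP$ ranges over the partitions of $[s,t]$. For a path, this notation refers to its increments. The function $(s,t) \mapsto \|\Xi\|_{r,[s,t]}^r$ is superadditive. If $K$ is a non-decreasing path in $\R^n$, then $(s,t) \mapsto |K_{s,t}|$ is additive, so that $\|K\|_{r,[s,t]} = |K_{s,t}|$ for all $r \geq 1$.

The class $C^k_b$ consists of the bounded functions with bounded continuous derivatives up to order $k$. We write $a \lesssim b$ if $a \leq Cb$ for a constant $C$. Constants may depend on the data of the equation, but never on time variables or on a partition.

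\section{Reflected RDEs -- Existence}\label{sec:existence}

\subsection{C{\`a}dl{\`a}g rough paths}

Throughout, $T > 0$, $p \in [2,3)$, and $\bX = (X,\bbX)$ is a \emph{c{\`a}dl{\`a}g $p$-rough path} over $\R^d$. That is, $X \colon [0,T] \to \R^d$ is c{\`a}dl{\`a}g with finite $p$-variation, the $\R^{d \times d}$-valued function $\bbX$ is c{\`a}dl{\`a}g in each of its two variables with finite $p/2$-variation, and Chen's relation holds:
\begin{equation*}
  \bbX_{s,t} = \bbX_{s,u} + \bbX_{u,t} + X_{s,u} \otimes X_{u,t}, \qquad s \leq u \leq t.
\end{equation*}
In particular, $\bbX_{s,t}$ is a continuous function of the values of the c{\`a}dl{\`a}g path $(X,\bbX_{0,\cdot})$ at $s$ and $t$.

We fix a non-decreasing c{\`a}dl{\`a}g function $V \colon [0,T] \to [0,\infty)$ such that
\begin{equation}\label{eq:V}
  |X_{s,t}|^p + |\bbX_{s,t}|^{p/2} \leq V_{s,t}, \qquad s \leq t.
\end{equation}
Indeed, $t \mapsto \|X\|_{p,[0,t]}^p + \|\bbX\|_{p/2,[0,t]}^{p/2}$ satisfies \eqref{eq:V} by superadditivity. Taking limits from the right shows that its right-continuous version does too.

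A \emph{controlled path} is a pair $(Y,Y')$ of c{\`a}dl{\`a}g paths of finite $p$-variation whose remainder $R^Y_{s,t} := Y_{s,t} - Y'_s X_{s,t}$ has finite $p/2$-variation. For $\varphi \in C^2_b$ the pair $(\varphi(Y),\D\varphi(Y)Y')$ is again controlled, since Taylor's formula gives $|R^{\varphi(Y)}_{s,t}| \lesssim |R^Y_{s,t}| + |Y_{s,t}|^2$.

We use the following facts on integration, from \cite{FrizShekhar} and \cite[Proposition~2.6 and Lemma~2.9]{FrizZhang}. If $(H,H')$ is controlled and $H$ takes values in the space $\cL(\R^d;\R^n)$ of linear maps, then the rough integral
\begin{equation*}
  \int_s^t H_r \dd \bX_r := \lim_{|\cP| \to 0} \sum_{[u,v] \in \cP} \big(H_u X_{u,v} + H'_u \bbX_{u,v}\big)
\end{equation*}
exists as the mesh $|\cP|$ of the partition of $[s,t]$ tends to zero, and
\begin{equation}\label{eq:integral}
  \bigg|\int_s^t H_r \dd \bX_r - H_s X_{s,t} - H'_s \bbX_{s,t}\bigg|
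  \lesssim \|R^H\|_{p/2,[s,t]} \|X\|_{p,[s,t]} + \|H'\|_{p,[s,t]} \|\bbX\|_{p/2,[s,t]}.
\end{equation}
The path $\int_0^\cdot H_r \dd \bX_r$ is c{\`a}dl{\`a}g, with jump $H_{t-} \Delta X_t + H'_{t-} \bbX_{t-,t}$ at time $t$.

\subsection{Existence result for reflected RDEs}

Let $f \in C^2_b(\R^n;\cL(\R^d;\R^n))$, let $L \colon [0,T] \to \R^n$ be c{\`a}dl{\`a}g, and let $y \geq L_0$. As in \cite{ALP}, a \emph{solution} $(Y,Y',K)$ to the reflected RDE consists of a controlled path $(Y,Y')$ and a c{\`a}dl{\`a}g path $K$ such that
\begin{equation}\label{eq:RDE}
  Y_t = y + \int_0^t f(Y_s) \dd \bX_s + K_t, \qquad t \in [0,T],
\end{equation}
and
\begin{enumerate}[(a)]
  \item $Y \geq L$ on $[0,T]$,
  \item $K$ is non-decreasing, $K_0 = 0$, and the Lebesgue--Stieltjes integral $\int_0^t (Y^i_s - L^i_s) \dd K^i_s$ vanishes for all $t \in [0,T]$ and $i = 1,\dots,n$.
\end{enumerate}

\begin{theorem}\label{thm:existence}
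  Let $\bX$ be a c{\`a}dl{\`a}g $p$-rough path with $p \in [2,3)$, let $f \in C^2_b$, and let $L \colon [0,T] \to \R^n$ be c{\`a}dl{\`a}g. For every $y \geq L_0$, the reflected RDE~\eqref{eq:RDE} has a solution $(Y,Y',K)$ on $[0,T]$ with $Y' = f(Y)$.
\end{theorem}

To define the approximations, let $g(a)(x \otimes x') := \big(\D f(a)[f(a)x]\big)x'$ and
\begin{equation*}
  F_{s,t}(a) := f(a) X_{s,t} + g(a) \bbX_{s,t}, \qquad a \in \R^n.
\end{equation*}
When $Y' = f(Y)$, the integral in \eqref{eq:RDE} is the limit of the sums $\sum_{[u,v] \in \cP} F_{u,v}(Y_u)$. As $f$ and $g$ are bounded and Lipschitz, and $V$ is bounded, we have
\begin{equation}\label{eq:F}
  |F_{s,t}(a)| \lesssim V_{s,t}^{1/p} \qquad \text{and} \qquad |F_{s,t}(a) - F_{s,t}(b)| \lesssim V_{s,t}^{1/p} \big(1 \wedge |a - b|\big).
\end{equation}

Given a partition $\cP$ of $[0,T]$, we define $Z$, $K$ and $Y := Z + K$ at its points by $Z_0 = y$, $K_0 = 0$ and
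\begin{equation}\label{eq:scheme}
  Z_v := Z_u + F_{u,v}(Y_u), \qquad K_v := K_u \vee (L_v - Z_v), \qquad [u,v] \in \cP.
\end{equation}
Thus $Y_v = (Y_u + F_{u,v}(Y_u)) \vee L_v$, and
\begin{equation}\label{eq:max}
  K_t = \max_{s \in \cP,\, s \leq t} [L_s - Z_s]^+, \qquad t \in \cP.
\end{equation}
The proof of Theorem~\ref{thm:existence} rests on the following estimate, in which
\begin{equation}\label{eq:JW}
  J_{s,t} := Z_{s,t} - F_{s,t}(Y_s), \qquad W_{s,t} := V_{s,t} + |K_{s,t}|, \qquad \gamma := \frac{1}{p} + \frac{2}{3} > 1.
\end{equation}
Note that $W$ is additive.

\begin{lemma}\label{lem:scheme}
  There is a constant $C$ such that, for every partition $\cP$ and all $s \leq t$ in $\cP$,
  \begin{equation*}
    |J_{s,t}| \leq C W_{s,t}^\gamma \qquad \text{and} \qquad |Z_{s,t}| \leq C V_{s,t}^{1/p}.
  \end{equation*}
\end{lemma}

\begin{proof}
  \textit{Step~1: Almost additivity.} For $s \leq u \leq t$ in $\cP$ let
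  \begin{equation*}
    \delta J_{s,u,t} := J_{s,t} - J_{s,u} - J_{u,t} = F_{s,u}(Y_s) + F_{u,t}(Y_u) - F_{s,t}(Y_s).
  \end{equation*}
  With $a := Y_s$ and $b := a + F_{s,u}(a)$, Chen's relation gives
  \begin{equation*}
    F_{s,u}(a) + F_{u,t}(b) - F_{s,t}(a) = \big(f(b) - f(a) - \D f(a)[f(a)X_{s,u}]\big) X_{u,t} + \big(g(b) - g(a)\big) \bbX_{u,t}.
  \end{equation*}
  Since $|b - a| \lesssim V_{s,u}^{1/p}$ and $|b - a - f(a)X_{s,u}| \lesssim V_{s,u}^{2/p}$, Taylor's formula bounds the right-hand side by a multiple of $V_{s,t}^{3/p} \lesssim V_{s,t}^\gamma$. Moreover $Y_u - b = J_{s,u} + K_{s,u}$. Hence, by \eqref{eq:F}, there is a constant $C_0$ with
  \begin{equation}\label{eq:deltaJ}
    |\delta J_{s,u,t}| \leq C_0 V_{s,t}^{1/p} \Big(V_{s,t}^{2/3} + 1 \wedge |J_{s,u} + K_{s,u}|\Big).
  \end{equation}

  \textit{Step~2: Induction.} As $p < 3$, we have $\theta := 2^{1/3 - 1/p} < 1$. We may therefore fix $M > 0$ so large that $\theta M + 4C_0(M + 1)^{2/3} \leq M$. We claim that
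  \begin{equation}\label{eq:claim}
    |J_{s,t}| \leq M E_{s,t}, \qquad \text{where} \quad E_{s,t} := V_{s,t}^{1/p} W_{s,t}^{2/3} \leq W_{s,t}^\gamma.
  \end{equation}
  Observe first that, if \eqref{eq:claim} holds for a pair $(s,u)$, then
  \begin{equation*}
    1 \wedge |J_{s,u} + K_{s,u}| \leq 1 \wedge \big(M W_{s,u}^\gamma + W_{s,u}\big) \leq 1 \wedge \big((M + 1) W_{s,u}\big) \leq \big((M + 1) W_{s,u}\big)^{2/3},
  \end{equation*}
  so that \eqref{eq:deltaJ} yields
  \begin{equation}\label{eq:deltaJ2}
    |\delta J_{s,u,t}| \leq 2C_0 (M + 1)^{2/3} E_{s,t} \qquad \text{for all } t \geq u \text{ in } \cP.
  \end{equation}

  We prove \eqref{eq:claim} by induction on the number of intervals of $\cP$ in $[s,t]$. If there is at most one, then $J_{s,t} = 0$. Otherwise, let $u$ be the last point of $\cP \cap [s,t)$ with $V_{s,u} \leq V_{s,t}/2$, and let $v$ be the next point of $\cP$. Then also $V_{v,t} \leq V_{s,t}/2$, and by concavity
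  \begin{equation*}
    E_{s,u} + E_{v,t} \leq 2^{-1/p} V_{s,t}^{1/p} \big(W_{s,u}^{2/3} + W_{v,t}^{2/3}\big) \leq \theta E_{s,t}.
  \end{equation*}
  The induction hypothesis covers $(s,u)$ and $(v,t)$, and $J_{u,v} = 0$. Using \eqref{eq:deltaJ2} twice, we obtain
  \begin{equation*}
    |J_{s,t}| = |J_{s,u} + J_{v,t} + \delta J_{s,u,t} + \delta J_{u,v,t}| \leq \big(\theta M + 4C_0(M + 1)^{2/3}\big) E_{s,t} \leq M E_{s,t}.
  \end{equation*}
  This proves \eqref{eq:claim}, and with it the first assertion.

  \textit{Step~3: Bounding the reflector term.} By \eqref{eq:F} and \eqref{eq:claim},
  \begin{equation}\label{eq:Z}
    |Z_{s,t}| \lesssim V_{s,t}^{1/p} (1 + |K_T|)^{2/3}.
  \end{equation}
  Since $L$ is bounded, \eqref{eq:max} now gives $|K_T| \lesssim (1 + |K_T|)^{2/3}$. Thus $|K_T| \lesssim 1$, and \eqref{eq:Z} becomes the second assertion.
\end{proof}

It remains to pass to the limit. We do so by viewing $Z$ as a H{\"o}lder function of $V$, a standard device for paths of finite $p$-variation (cf.~\cite{CG}).

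\begin{proof}[Proof of Theorem~\ref{thm:existence}]
  \textit{Step~1: A convergent subsequence.} The path $(V,L,X,\bbX_{0,\cdot})$ is c{\`a}dl{\`a}g. For each $k \geq 1$ we can thus choose a partition $\cP_k$ of $[0,T]$, of mesh at most $1/k$, such that this path oscillates by at most $1/k$ on $[u,v)$ for each $[u,v] \in \cP_k$; see \cite[Section~12, Lemma~1]{Billingsley}. Let $\tau_k(t)$ be the last point of $\cP_k$ in $[0,t]$. Let $(Y^k,Z^k,K^k)$ be given by \eqref{eq:scheme} on $\cP_k$, and extended to be constant on each $[u,v)$.

  With $C$ as in Lemma~\ref{lem:scheme}, the functions
  \begin{equation*}
    z^{k,i}(r) := \min_{t \in \cP_k} \big(Z^{k,i}_t + C|r - V_t|^{1/p}\big), \qquad r \in [0,V_T], \quad i = 1,\dots,n,
  \end{equation*}
  are $1/p$-H{\"o}lder continuous with constant $C$. The lemma shows that $z^k(V_t) = Z^k_t$ for $t \in \cP_k$, and in particular $z^k(V_0) = y$. By the Arzel{\`a}--Ascoli theorem, after passing to a subsequence, $z^k$ converges uniformly to a $1/p$-H{\"o}lder function $z$. Consequently $Z^k = z^k \circ V \circ \tau_k$ converges uniformly to $Z := z \circ V$. By \eqref{eq:max},
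  \begin{equation*}
    K^k_t = \sup_{s \leq t}\, [L_{\tau_k(s)} - Z^k_s]^+ \ \longrightarrow \ K_t := \sup_{s \leq t}\, [L_s - Z_s]^+
  \end{equation*}
  uniformly in $t$, and so $Y^k \to Y := Z + K$ uniformly. Being uniform limits, $Z$, $K$ and $Y$ are c{\`a}dl{\`a}g.

  \textit{Step~2: The reflection conditions.} The formula for $K$ is Skorokhod's, and it implies (a) and (b) in the usual way. Clearly $Y \geq L$, and $K$ is non-decreasing with $K_0 = 0$. The measure $\mathrm{d}K^i$ is the image of Lebesgue measure on $(0,K^i_T)$ under the map $c \mapsto t_c := \inf\{t : L^i_t - Z^i_t > c\}$. The path $L^i - Z^i$ is at most $c$ before $t_c$ and, by right-continuity, at least $c$ at $t_c$. Hence $K^i = L^i - Z^i$ at $t_c$, that is, $Y^i_{t_c} = L^i_{t_c}$. This proves (b).

  \textit{Step~3: The equation.} Define $J$ and $W$ by \eqref{eq:JW} for the limiting paths. Applying Lemma~\ref{lem:scheme} at the points $\tau_k(s) \leq \tau_k(t)$ and letting $k \to \infty$, we get
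  \begin{equation}\label{eq:limit}
    |J_{s,t}| \leq C W_{s,t}^\gamma \quad \text{and} \quad |Z_{s,t}| \leq C V_{s,t}^{1/p} \qquad \text{for all } 0 \leq s \leq t \leq T.
  \end{equation}
  Thus $Y$ and $f(Y)$ have finite $p$-variation, and each of the three terms on the right-hand side of
  \begin{equation*}
    Y_{s,t} - f(Y_s) X_{s,t} = g(Y_s) \bbX_{s,t} + J_{s,t} + K_{s,t}
  \end{equation*}
  has finite $p/2$-variation. So $(Y,f(Y))$ is a controlled path.

  Fix $t \in (0,T]$, and let $\epsilon_k$ be the maximum of $|J_{u,v}|$ over the intervals of the partition $\cP_k^t := (\cP_k \cap [0,t]) \cup \{t\}$. If $[u,v] \in \cP_k$, then $Z^k_{u,v} = F_{u,v}(Y^k_u)$, and hence $|J_{u,v}| \lesssim \|Z - Z^k\|_\infty + \|Y - Y^k\|_\infty$. The only other possible interval is $[\tau_k(t),t]$, for which $|J_{\tau_k(t),t}| \lesssim V_{\tau_k(t),t}^{1/p} \leq k^{-1/p}$ by \eqref{eq:F} and \eqref{eq:limit}. Therefore $\epsilon_k \to 0$, and
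  \begin{equation*}
    \bigg|Z_t - y - \sum_{[u,v] \in \cP_k^t} F_{u,v}(Y_u)\bigg| \leq \epsilon_k^{1 - 1/\gamma} \sum_{[u,v] \in \cP_k^t} |J_{u,v}|^{1/\gamma} \lesssim \epsilon_k^{1 - 1/\gamma}\, W_{0,T} \longrightarrow 0.
  \end{equation*}
  This shows that $Z_t = y + \int_0^t f(Y_s) \dd \bX_s$, which is \eqref{eq:RDE}.
\end{proof}

\section{Reflected RDEs -- Uniqueness in one dimension}\label{sec:uniqueness}

We now take $n = 1$, a restriction which cannot be dropped in view of \cite{Gassiat}. The dimension $d$ of the signal remains arbitrary.

\begin{theorem}\label{thm:uniqueness}
  Let $n = 1$, let $\bX$ be a c{\`a}dl{\`a}g $p$-rough path with $p \in [2,3)$, let $f \in C^3_b$, and let $L \colon [0,T] \to \R$ be c{\`a}dl{\`a}g. For every $y \geq L_0$, the reflected RDE~\eqref{eq:RDE} has at most one solution $(Y,Y',K)$ with $Y' = f(Y)$.
\end{theorem}

We need a form of the standard contraction estimate for rough integrals (cf.~\cite[Lemma~3.7]{FrizZhang}). It does not involve the reflection, and we include its proof for completeness. Given real-valued controlled paths $(Y,f(Y))$ and $(\tY,f(\tY))$, set
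\begin{equation*}
  U := Y - \tY, \qquad H := f(Y) - f(\tY), \qquad H' := g(Y) - g(\tY), \qquad I := \int_0^\cdot H_r \dd \bX_r.
\end{equation*}
We take the remainders of both $U$ and $I$ with respect to the derivative $H$, and write
\begin{equation*}
  \nn{U}_{s,t} := \|U\|_{p,[s,t]} + \|R^U\|_{p/2,[s,t]},
\end{equation*}
and likewise for $I$. Note that $\nn{U}_{s,t} < \infty$.

\begin{lemma}\label{lem:contraction}
  Let $f \in C^3_b$. There is a constant $C_1$, which may depend on $Y$ and $\tY$, such that $\nn{I}_{s,t} \leq C_1 V_{s,t}^{1/p} \nn{U}_{s,t}$ whenever $s \leq t$ and $U_s = 0$.
\end{lemma}

\begin{proof}
  We have $f(a) - f(b) = (a - b)h(a,b)$, where $h(a,b) := \int_0^1 \D f(\lambda a + (1 - \lambda) b) \dd \lambda$ is of class $C^2_b$. Thus $G := h(Y,\tY)$ is controlled, with derivative $G'$ given by the chain rule. The identity for $h$ and its derivative give $H = UG$ and $H' = U(G \otimes G + G')$, and hence
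  \begin{equation*}
    R^H_{u,v} = R^U_{u,v} G_u + U_u R^G_{u,v} + U_{u,v} G_{u,v}.
  \end{equation*}
  As $U_s = 0$, we have $|U| \leq \nn{U}_{s,t}$ on $[s,t]$. These three formulas, with the Cauchy--Schwarz inequality for the term $U_{u,v} G_{u,v}$, therefore imply
  \begin{equation*}
    \sup_{[s,t]} \big(|H| + |H'|\big) + \|H'\|_{p,[s,t]} + \|R^H\|_{p/2,[s,t]} \lesssim \nn{U}_{s,t},
  \end{equation*}
  with a constant depending on the norms of $G$, $G'$ and $R^G$ over $[0,T]$. For $[u,v] \subseteq [s,t]$, the estimate \eqref{eq:integral} then gives
  \begin{equation*}
    |R^I_{u,v}| \lesssim \nn{U}_{s,t} V_{u,v}^{2/p} + V_{s,t}^{1/p} \|R^H\|_{p/2,[u,v]}.
  \end{equation*}
  Raising this to the power $p/2$ and summing over a partition, we find $\|R^I\|_{p/2,[s,t]} \lesssim V_{s,t}^{1/p} \nn{U}_{s,t}$. The same bound for $\|I\|_{p,[s,t]}$ follows from $I_{u,v} = H_u X_{u,v} + R^I_{u,v}$.
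\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uniqueness}]
  Let $(Y,f(Y),K)$ and $(\tY,f(\tY),\tK)$ be solutions, so that $U = I + K - \tK$. It suffices to show that $U = 0$. By (a) and (b), $K$ can jump at a time $r$ only if $Y_r = L_r$. The formula for the jumps of the rough integral thus gives
  \begin{equation}\label{eq:jump}
    Y_r = \Phi_r(Y_{r-}) \quad \text{and} \quad \tY_r = \Phi_r(\tY_{r-}), \qquad \text{where} \quad \Phi_r(a) := \big(a + F_{r-,r}(a)\big) \vee L_r.
  \end{equation}

  \textit{Step~1: The last crossing time.} Suppose that $U$ does not vanish identically, and let $\sigma := \inf\{r : U_r \neq 0\}$. Then $U_\sigma = 0$, by the initial condition if $\sigma = 0$ and by \eqref{eq:jump} otherwise. Hence there are times $t > \sigma$, arbitrarily close to $\sigma$, with $U_t \neq 0$. By \eqref{eq:F} and the right-continuity of $V$, we can fix such a $t$ for which $C_1 V_{\sigma,t}^{1/p} \leq 1/4$ and $F_{r-,r}$ is $1$-Lipschitz for all $r \in (\sigma,t]$. For these $r$ the map $\Phi_r$ is non-decreasing. By symmetry we may assume that $U_t > 0$. Let
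  \begin{equation*}
    s := \sup\{r \in [\sigma,t] : U_r \leq 0\}.
  \end{equation*}
  This supremum is attained: otherwise $s > \sigma$ and $U_{s-} \leq 0 < U_s$, which is impossible by \eqref{eq:jump} and the monotonicity of $\Phi_s$. Thus $s < t$ and $U > 0$ on $(s,t]$, and right-continuity gives $U_s = 0$.

  \textit{Step~2: Contraction.} On $(s,t]$ we have $Y > \tY \geq L$, so $K$ is constant on $[s,t]$ by (b). Hence
  \begin{equation*}
    U_{u,v} = I_{u,v} - \tK_{u,v} \quad \text{and} \quad R^U_{u,v} = R^I_{u,v} - \tK_{u,v} \qquad \text{for } [u,v] \subseteq [s,t].
  \end{equation*}
  In particular, $U_{s,t} > 0$ forces $\tK_{s,t} < I_{s,t} \leq \nn{I}_{s,t}$. Since $\tK$ is non-decreasing, its $p$-variation and its $p/2$-variation on $[s,t]$ both equal $\tK_{s,t}$. Lemma~\ref{lem:contraction} now yields
  \begin{equation*}
    \nn{U}_{s,t} \leq \nn{I}_{s,t} + 2\tK_{s,t} \leq 3\nn{I}_{s,t} \leq \tfrac{3}{4} \nn{U}_{s,t}.
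  \end{equation*}
  So $\nn{U}_{s,t} = 0$, contradicting $U_{s,t} > 0$.
\end{proof}

Together, the two proofs also show that the scheme converges.

\begin{corollary}
  Under the assumptions of Theorem~\ref{thm:uniqueness}, the whole sequence $(Y^k,K^k)$ from the proof of Theorem~\ref{thm:existence} converges uniformly to the solution $(Y,K)$.
\end{corollary}

\begin{proof}
  By that proof, every subsequence has a further subsequence converging uniformly to a solution with $Y' = f(Y)$. By Theorem~\ref{thm:uniqueness}, all these limits coincide.
\end{proof}

\end{document}
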